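\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{questions*}{Questions}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lim}{\mathrm{lim}}
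\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Higher limits at the first uncountable width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbf{A}_\lambda$ be the inverse system, indexed by the functions from $\lambda$ to $\omega$, whose higher limits obstruct the additivity of strong homology on locally compact metric spaces of weight $\lambda$.
Bergfalk and Casarosa asked whether the vanishing of all higher limits of $\mathbf{A}_{\aleph_0}$ entails that of all higher limits of every $\mathbf{A}_\lambda$, and whether in each degree some accessible width governs all larger ones.
We answer both questions negatively.
The first implication can fail as badly as $\mathsf{ZFC}$ allows: it is consistent that $\mathrm{lim}^n\,\mathbf{A}_{\aleph_0}=0$ for every $n>0$ while $\mathrm{lim}^n\,\mathbf{A}_{\aleph_1}\neq 0$ for every $n>1$.
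We show also that the least $\lambda$ with $\mathrm{lim}^2\,\mathbf{A}_\lambda\neq 0$ can be the first inaccessible cardinal and, without using large cardinals, that there may be no such $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

For a cardinal $\lambda$ and a function $f:\lambda\to\omega$, put $I(f)=\{(\alpha,j)\in\lambda\times\omega\mid j\leq f(\alpha)\}$.
For any abelian group $H$, the groups $\bigoplus_{I(f)}H$ and the projections between them form an inverse system $\A_\lambda[H]$ over $({^\lambda}\omega,\leq)$.
We call $\lambda$ its \emph{width}; we omit $H$ when it is $\Z$, and $\lambda$ when it is $\aleph_0$.

The higher limits of these systems decide questions in topology and in algebra.
Completing a line of work begun by Marde\v{s}i\'{c} and Prasolov \cite{MP88}, Bannister \cite[Theorem 1.2]{Ban25} proved the following statements equivalent: $\Lim^n\A_\lambda=0$ for all $n>0$; strong homology is additive and has compact supports on the locally compact metric spaces of weight at most $\lambda$; strong homology is additive on sums of $\lambda$ compact metric spaces.
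In condensed mathematics, the groups $\Lim^n\A_\lambda[H]$ compute $\Ext^n(\prod_\lambda\bigoplus_\omega\Z,H)$; see \cite[\S2]{BLH25}.

Much is known about width $\aleph_0$.
The vanishing of $\Lim^1\A$ is independent of $\mathsf{ZFC}$ \cite{MP88,DSV89}, and there are now many constructions of nonzero classes in higher degrees \cite{Be17,VV24,CLH26,BM26,Cas26}.
On the other hand, all the higher limits of $\A$ may vanish at once \cite{BLH21,BHLH23}, and sufficiently many Cohen reals will achieve the same for any one $\A_\lambda$ fixed in advance \cite{Ban23}.
Our concern is with how much the narrow system determines about the wider ones.
In degree one it determines everything, by \cite[Theorem 5.1]{Be17}.

\begin{theorem*}[Bergfalk]
If $\Lim^1\A=0$, then $\Lim^1\A_\lambda=0$ for all $\lambda$.
\end{theorem*}

Bergfalk and Casarosa \cite{BC25} showed that this has no degree-by-degree analogue: in G\"{o}del's $L$, the group $\Lim^{n+1}\A_\lambda$ is nonzero exactly when $\lambda\geq\aleph_n$.
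Their models satisfy the continuum hypothesis ($\mathsf{CH}$), however, so that $\Lim^1\A\neq 0$ and additivity fails in them already for countable sums.
It remained possible that additivity for countable sums implies additivity for all sums.
Their paper ends with the following \cite[Questions 8.1--8.3]{BC25}, of which the last two are put forward as the main routes to the first.

\begin{questions*}
\mbox{}
\begin{enumerate}
\item Can $\Lim^n\A_\lambda$ vanish for all $n>0$ and all $\lambda$?
\item Must it do so if $\Lim^n\A=0$ for all $n>0$?
\item Is there, for each $n>0$, an accessible $\kappa$ such that the vanishing of $\Lim^n\A_\kappa$ implies that of $\Lim^n\A_\lambda$ for all $\lambda\geq\kappa$?
\end{enumerate}
\end{questions*}

Our main theorem answers the second question.

\begin{theoremA}
Assume $\mathsf{CH}$. There is a cardinal-preserving forcing extension in which, for every nonzero abelian group $H$, infinite cardinal $\lambda$ and integer $n>0$,
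\[
\Lim^n\A_\lambda[H]=0\quad\text{if and only if}\quad \lambda=\aleph_0\text{ or }n=1.
\]
\end{theoremA}

In view of Bergfalk's theorem, this is the greatest possible divergence.
Nothing survives at width $\aleph_0$, and at the very next width every limit that can be nonzero is nonzero.
Bannister's equivalence gives at once:

\begin{corollaryB}
It is consistent relative to $\mathsf{ZFC}$ that strong homology is additive and has compact supports on the locally compact separable metric spaces, and yet fails to be additive on some sum of $\aleph_1$ compact metric spaces.
\end{corollaryB}

The difficulty is that Cohen forcing, the standard means of annihilating the higher limits of $\A$, annihilates those of $\A_{\aleph_1}$ as well.
Our classes come from generic cocycles on a ladder system on $\omega_1$, and they survive because each function $\omega_1\to\omega$ is bounded on many of the ladders.
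We must therefore add many Cohen-like reals without adding a function which is unbounded on every ladder.
To do so, we interleave the cocycles with the pseudo-product of Fuchino, Shelah and Soukup \cite{FSS97}.
The reals are then added over a model in which $2^{\aleph_1}$ is at least their number, where the Erd\H{o}s--Rado-type arguments of \cite{BHLH23,Ban23} are not available.
We replace these by a vanishing criterion which needs only elementary submodels.

The same tools, together with a singular compactness theorem, answer the third question, and settle the first in degrees one and two without large cardinals.

\begin{theoremC}
Assume the generalized continuum hypothesis.
\begin{enumerate}
\item If there is no inaccessible cardinal, then in a cardinal-preserving class forcing extension, $\Lim^1\A_\lambda[H]=\Lim^2\A_\lambda[H]=0$ for all $\lambda$ and all $H$.
\item If $\theta$ is the least inaccessible cardinal, then in a cardinal-preserving extension in which $\theta$ remains inaccessible, $\Lim^1\A_\lambda[H]=\Lim^2\A_\lambda[H]=0$ for all $\lambda<\theta$ and all $H$, while $\Lim^n\A_\theta[H]\neq0$ for all $n>1$ and all $H\neq 0$.
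\end{enumerate}
\end{theoremC}

Section \ref{sect:ideals} fixes our algebraic framework.
Sections \ref{sect:reflective} and \ref{sect:ladders} give criteria for vanishing and nonvanishing, respectively.
The main forcing is defined in Section \ref{sect:forcing} and analyzed in Section \ref{sect:twisting}.
Theorems A and C are proved in Sections \ref{sect:thmA} and \ref{sect:thmC}, and we close with some questions.

\section{Ideals and the systems $\mathbf{A}_\lambda$}
\label{sect:ideals}

For a set $Z$, let $R(Z)$ be the ring of functions $Z\to\Z$ of finite range.
An ideal $\cJ$ of subsets of $Z$, possibly improper, determines the ideal $J$ of $R=R(Z)$ consisting of the functions with support in $\cJ$.
For an $R$-module $M$ we put
\[
\HH^n(\cJ;M)=\Ext^n_R(J,M).
\]

These groups are computed by \v{C}ech complexes.
Let $\langle E_i\mid i\in\Lambda\rangle$ generate $\cJ$.
For a finite sequence $\sigma$ from $\Lambda$, let $E_\sigma$ be the intersection of the sets indexed by its entries, with $E_\varnothing=Z$, and let $\sigma^i$ be $\sigma$ with its $i^{\mathrm{th}}$ entry deleted.
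For $n\geq -1$ set
\[
C_n=\bigoplus_{\sigma\in\Lambda^{n+1}}R1_{E_\sigma}\cdot[\sigma],\qquad \partial(r[\sigma])=\sum_{i\leq n}(-1)^ir[\sigma^i];
\]
thus $C_{-1}=R$.
For $i\in\Lambda$, the cone operator $i*(r[\sigma])=1_{E_i}r[i^\frown\sigma]$ satisfies
\begin{equation}
\label{eq:cone}
\partial(i*w)+i*\partial w=1_{E_i}w.
\end{equation}
A cycle of degree at least $0$ is a finite sum of cycles each fixed by some $1_{E_i}$, and so is a boundary.
Hence $C_{\geq0}$ is a projective resolution of $J$.
An $n$-cochain is thus a family $\langle\Phi_\sigma\in 1_{E_\sigma}M\mid\sigma\in\Lambda^{n+1}\rangle$, with coboundary $(d\Phi)_\sigma=1_{E_\sigma}\sum_i(-1)^i\Phi_{\sigma^i}$.

Fix an abelian group $H$, and let $\Fin(Z)$ be the module of finitely supported functions $Z\to H$.
Let $\cI_\lambda$ be the ideal on $\lambda\times\omega$ generated by the sets $I(f)$.
Its ring ideal is the directed union of the projective modules $R1_{I(f)}$, so the usual formula for $\Ext$ out of a direct limit \cite[\S4]{Jen72} gives
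\[
\Lim^n\A_\lambda[H]\cong\HH^n(\cI_\lambda;\Fin(\lambda\times\omega)).
\]

All the above groups are $R(Z)$-modules, and they split along any decomposition $R(Z)=R(Y)\times R(Z\setminus Y)$.
An element $w$ of an $R(Z)$-module is \emph{supported on $Y$} if $1_Yw=w$.
When $Z\subseteq\lambda\times\omega$, we say that $w$ \emph{lives on} $X\subseteq\lambda$ if it is supported on $Z\cap(X\times\omega)$.
The classes in $\Lim^n\A_\lambda[H]$ living on $X$ form a direct summand isomorphic to $\Lim^n\A_{|X|}[H]$.
In particular, nonvanishing passes to greater widths.
If $X$ is finite and $n>0$ then this summand is zero, since it is a higher limit of a tower of surjections.

Let $\Row$ be the module of those functions $\lambda\times\omega\to H$ whose support meets each row $\lambda\times\{j\}$ in a finite set.
Its elements have countable support.

\begin{lemma}
\label{lem:row}
The connecting map $\HH^n(\cI_\lambda;\Row/\Fin)\to\Lim^{n+1}\A_\lambda[H]$ is surjective for $n=0$ and bijective for $n>0$.
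\end{lemma}

\begin{proof}
We have $\Row=\prod_j\Fin(\lambda\times\{j\})$, and each row belongs to $\cI_\lambda$.
Hence $\HH^n(\cI_\lambda;\Row)=0$ for $n>0$.
\end{proof}

\begin{lemma}
\label{lem:merge}
Let $\nu$ be infinite. If every element of the $R(\lambda\times\omega)$-module $M$ lives on a set of size at most $\nu$, then so does every element of $\HH^0(\cI_\lambda;M)$.
\end{lemma}

\begin{proof}
Suppose that the homomorphism $h$ is a counterexample.
Recursively choose pairwise disjoint sets $X_\varepsilon\subseteq\lambda$ of size at most $\nu$, for $\varepsilon<\nu^+$, and sets $E_\varepsilon\subseteq X_\varepsilon\times\omega$ in $\cI_\lambda$ with $h(1_{E_\varepsilon})\neq0$.
Their union $E$ is in $\cI_\lambda$, and any set on which $h(1_E)$ lives meets every $X_\varepsilon$.
This is a contradiction.
\end{proof}

These two lemmas recover Bergfalk's theorem, for arbitrary coefficients.

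\begin{corollary}
\label{cor:one}
Every class in $\Lim^1\A_\lambda[H]$ lives on a countable set.\qed
\end{corollary}

We will also use the following standard observation.

\begin{lemma}
\label{lem:ext}
Let $M$ and $T$ be $R$-modules. Suppose that each element of $T$ is annihilated by some ideal $K$ such that $\Ext^k_R(R/K,M)=0$ for all $k\leq n$. Then $\Ext_R^k(T,M)=0$ for all $k\leq n$.
\end{lemma}

\begin{proof}
If a single such $K$ annihilates $T$, write $T=F/T'$ with $F$ a free $R/K$-module, and induct on $k$ using the exact sequences
\[
\Ext^{k-1}(T',M)\to\Ext^k(T,M)\to\Ext^k(F,M)=0.
\]
In general, $T$ is the union of a continuous chain whose successive quotients are cyclic, and hence of the kind just treated.
The vanishing of $\Ext^k(-,M)$ passes to unions of such chains by Eklof's lemma \cite[Ch.\ XII]{EM02}.
\end{proof}

\section{Reflective families}
\label{sect:reflective}

In this section $\kappa\leq\lambda\leq\rho$ are infinite cardinals, $\kappa$ is regular, and \emph{small} means of size less than $\kappa$.
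We write $\Fn(\lambda,\omega,\kappa)$ for the set of small partial functions from $\lambda$ to $\omega$.

\begin{definition}
\label{def:reflective}
A family $\langle x_\beta\mid\beta<\rho^{+\omega}\rangle$ in ${^\lambda}\omega$ is \emph{$\kappa$-reflective} if for all $m,j<\omega$, every $A\subseteq\rho^{+\omega}$ of size $\rho^{+(m+1)}$ and every $c:A^{j+1}\to[\lambda]^{<\kappa}$, there are an $A'\subseteq A$ of size $\rho^{+m}$ and a $c':(A')^j\to[\lambda]^{<\kappa}$ with the following property.
If $F\subseteq(A')^j$ is finite and nonempty, $X\subseteq\lambda$ is small and contains $c'(\tau)$ for all $\tau\in F$, and $y\in\Fn(\lambda\setminus X,\omega,\kappa)$, then
\[
\{\beta\in A\mid y\subseteq x_\beta\text{ and }c(\beta^\frown\tau)\subseteq X\text{ for all }\tau\in F\}
\]
has size $\rho^{+(m+1)}$.
\end{definition}

The next argument owes its outline, an induction on degree over large sets of generic functions, to \cite{BHLH23}.

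\begin{proposition}
\label{prop:vanishing}
If there is a $\kappa$-reflective family in ${^\lambda}\omega$, then for all $n$ and $H$, every class in $\Lim^n\A_\lambda[H]$ lives on a small set.
\end{proposition}

\begin{proof}
Let $m_{-1}=0$ and $m_n=m_{n-1}+n+1$. We prove the following by induction on $n\geq0$.
\begin{itemize}
\item[$(*)_n$] Let $Z\subseteq\lambda\times\omega$, and let $\cJ\subseteq\cI_\lambda$ be an ideal on $Z$ which contains $E_\beta=I(x_\beta)\cap Z$ for at least $\rho^{+m_n}$ many $\beta$. Then every class in $\HH^n(\cJ;\Fin(Z))$ lives on a small set.
\end{itemize}
Assume $(*)_k$ for all $k<n$, and put $m=m_{n-1}$.

Call an ideal $\cK$ on a set $Y\in\cI_\lambda$ \emph{rich} if it contains all small subsets of $Y$, and contains $I(x_\beta)\cap Y$ for at least $\rho^{+m}$ many $\beta$.
For such an ideal,
\begin{equation}
\label{eq:rich}
\Ext^k_{R(Y)}(R(Y)/K,\Fin(Y))=0\quad\text{for all }k\leq n.
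\end{equation}
For $k=0$, this is because $\cK$ contains the singletons.
For $0<k\leq n$, the group in question is a quotient of $\HH^{k-1}(\cK;\Fin(Y))$.
Since $Y$ has finite columns, each of its elements is supported on a small subset of $Y$ by $(*)_{k-1}$, and so on a member of $\cK$.
But the group is annihilated by $K$, hence it is zero.

Now let $Z$ and $\cJ$ be as in $(*)_n$.
Choose a generating family for $\cJ$ which includes $\langle E_\beta\mid\beta\in A_n\rangle$ for some $A_n$ of size $\rho^{+(m+n+1)}$, and let $\Phi$ be an $n$-cocycle.
For $\sigma\in A_n^{n+1}$, let $c_n(\sigma)$ be the projection to $\lambda$ of the support of $\Phi_\sigma$.
Apply Definition \ref{def:reflective} $n+1$ times, passing each time from $(A_j,c_j)$ to $(A_{j-1},c_{j-1})$.
This yields, for $-1\leq j\leq n$, sets $A_j$ of size $\rho^{+(m+j+1)}$ and functions $c_j$ on $A_j^{j+1}$.
Let $X=c_{-1}(\varnothing)$.
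We show that the class of $\Phi$ lives on $X$.
In other words, we restrict everything to $Z\setminus(X\times\omega)$, which we rename $Z$, and show that the class is then zero.

Call $\sigma\in A_j^{j+1}$ \emph{good} if $c_j(\sigma)\subseteq X$.
Define a subcomplex $L$ of the \v{C}ech complex $C$ by letting $L_{-1}=R(Z)$, letting $L_j=0$ for $j>n$, and otherwise letting
\[
L_j=\{w\in C_j\mid w\text{ involves only good tuples, and }\partial w\in L_{j-1}\}.
\]
As $\Phi$ vanishes on $L_n$, the chain map $C_{\geq0}\to\Fin(Z)[n]$ which it defines factors through $\bar C=C_{\geq0}/L_{\geq0}$.

Let $0\leq j\leq n$, and consider a nonzero class in the homology $\HH_j(\bar C)$.
It is represented by some $w\in C_j$ with $z=\partial w\in L_{j-1}$, and $z\neq0$ by the exactness of $C$.
Let $F$ be the finite set of good tuples occurring in $z$, and let
\[
B=\{\beta\in A_j\mid\beta^\frown\tau\text{ is good for all }\tau\in F\}.
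\]
For $\beta\in B$ we have $\partial(\beta*z)=1_{E_\beta}z$ by \eqref{eq:cone}, and so $\beta*z\in L_j$.
By \eqref{eq:cone} again, $1_{E_\beta}w=\partial(\beta*w)+\beta*z$.
Thus $1_{E_\beta}$ annihilates the class of $w$.

The chain $w$ is supported on some $Y\in\cJ$, and $Y\subseteq I(f)$ for some $f$.
The ideal on $Y$ generated by $\{E_\beta\cap Y\mid\beta\in B\}$ is rich.
Indeed, $|B|\geq\rho^{+m}$ by the choice of $c_{j-1}$.
Moreover, if $Y_0\subseteq Y$ is small and $y$ is the restriction of $f$ to the projection of $Y_0$, then $y\subseteq x_\beta$ for some $\beta\in B$, whence $Y_0\subseteq E_\beta$.

By \eqref{eq:rich} and Lemma \ref{lem:ext}, then, $\Ext^k(\HH_j(\bar C),\Fin(Z))=0$ for all $j,k\leq n$.
The hyper-Ext spectral sequence now shows that every morphism $\bar C\to\Fin(Z)[n]$ in the derived category of $R(Z)$ is zero.
Hence the class of $\Phi$ is zero.
\end{proof}

Reflective families are added by posets which resemble products of Cohen forcings.

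\begin{lemma}
\label{lem:generic}
Suppose that $\nu\leq\rho$ is regular and $\lambda^{<\kappa}\leq\rho=\rho^{<\nu}$.
Let $\bQ$ be a nonempty set of partial functions of size less than $\nu$ from an ordinal $\Omega\geq\rho^{+\omega}$ to $\Fn(\lambda,\omega,\kappa)$.
Let $q'\leq q$ if $\dom q'\supseteq\dom q$ and $q'(\beta)\supseteq q(\beta)$ for all $\beta\in\dom q$. Assume:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bQ$ is closed under restrictions, and under changing or adding a single value;
\item if $q,q'\in\bQ$ are coordinatewise compatible, then their coordinatewise union is in $\bQ$;
\item $\bQ$ is $\rho^+$-cc, preserves cofinalities, and adds no small sets of ordinals.
\end{enumerate}
If $G\subseteq\bQ$ is generic, then the functions $x_\beta=\bigcup_{q\in G}q(\beta)$, for $\beta<\rho^{+\omega}$, form a $\kappa$-reflective family in $V[G]$.
\end{lemma}

\begin{proof}
Let $m,j,A,c$ be as in Definition \ref{def:reflective}, and fix names $\dot A,\dot c$.
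Take any $A'\subseteq A$ of size $\rho^{+m}$.
By (iii) and the Hausdorff formula, there is in $V$ an elementary submodel $\cM$ of a large $H(\chi)$ which has size $\rho^{+m}$, is closed under sequences of length less than $\nu$, contains $\bQ,\dot A,\dot c$ and our cardinal parameters, and includes $A'\cup(\rho^{+m}+1)$.
It then includes $\Fn(\lambda,\omega,\kappa)$ and $[\lambda]^{<\kappa}$ as well.

Pick $b\in A\setminus\cM$.
For each $\tau\in(A')^j$, choose $q_\tau\in G$ with $b\in\dom q_\tau$ which forces $b^\frown\tau\in\dot A^{j+1}$ and decides $\dot c(b^\frown\tau)$.
Let
\[
c'(\tau)=c(b^\frown\tau)\cup\dom(q_\tau(b)).
\]

Suppose that $F,X,y$ are given.
The coordinatewise union $q$ of $\{q_\tau\mid\tau\in F\}$ is in $G$, and $r=q\res\cM$ is in $G\cap\cM$.
Consider the following statement, whose parameters are in $\cM$.
\begin{quote}
For every $Y\subseteq\Omega$ of size at most $\rho^{+m}$, there are $\beta\notin Y$ and $q'\in\bQ$ such that $q'\res Y\subseteq r$ and $q'$ forces that $\beta\in\dot A$, that $y\subseteq\dot x_\beta$, and that $\dot c(\beta^\frown\tau)\subseteq X$ for all $\tau\in F$.
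\end{quote}
If $Y\in\cM$ then $Y\subseteq\cM$, and we may take $\beta=b$ and obtain $q'$ from $q$ by replacing $q(b)$ with $q(b)\cup y$.
By elementarity, then, the statement holds in $V$.

If $r'\leq r$ and $Y\supseteq\dom r'$, then any such $q'$ is compatible with $r'$ by (ii).
By genericity, the set displayed in Definition \ref{def:reflective} is therefore contained in no $Y\in V$ of size $\rho^{+m}$.
By (iii) it has size $\rho^{+(m+1)}$.
\end{proof}

\section{From ladders to higher limits}
\label{sect:ladders}

A \emph{ladder} on an ordinal $\delta$ is a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$.
Ladder systems on most of whose ladders each function to $\omega$ is bounded were studied in \cite{BEGPS04}, under the name \emph{thin}.
The next lemma uses a property of this sort to raise the degree of a cocycle by one.

\begin{lemma}
\label{lem:criterion}
Let $\theta$ be regular and uncountable, and let $n\geq1$.
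Suppose we are given ladders $\langle\eta_\delta\mid\delta\in S\rangle$ for some $S\subseteq\theta$, a cofinal family $\langle h_\zeta\mid\zeta<\mu\rangle$ in $({^\theta}\omega,\leq)$, subsets $\langle N_\zeta\mid\zeta<\mu\rangle$ of $S$, and an $n$-cocycle $\langle\Phi_\sigma\in\bigoplus_{N_\sigma}\Z\mid\sigma\in\mu^{n+1}\rangle$. Assume:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h_\zeta\circ\eta_\delta$ is bounded whenever $\delta\in S\setminus N_\zeta$;
\item for every $b:\mu^n\to\theta$ there are $\sigma\in\mu^{n+1}$ and $\delta\in N_\sigma$ such that $\Phi_\sigma(\delta)=1$, $\delta>b(\sigma^i)$ for all $i\leq n$, and $h_\xi(\eta_\delta(m))\geq m$ for all entries $\xi$ of $\sigma$ and all large $m$.
\end{enumerate}
Then $\Lim^{n+1}\A_\theta[H]\neq0$ for every $H\neq0$.
\end{lemma}

\begin{proof}
Fix a nonzero $e\in H$.
The sets $E_\zeta=I(h_\zeta)$ generate $\cI_\theta$.
The sets $a_\delta=\{(\eta_\delta(m),m)\mid m<\omega\}$ are pairwise almost disjoint and meet each row once, and by (a) the set $a_\delta\cap E_\sigma$ is finite unless $\delta\in N_\sigma$.
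Define
\[
\varphi_\sigma=\sum_{\delta\in N_\sigma}\Phi_\sigma(\delta)\,1_{a_\delta\cap E_\sigma}\cdot e\in\Row\qquad(\sigma\in\mu^{n+1}).
\]
For $\sigma\in\mu^{n+2}$, the contribution of $\delta$ to $(d\varphi)_\sigma$ is zero if $\delta\in N_\sigma$, since $\Phi$ is a cocycle, and has finite support otherwise.
Only finitely many $\delta$ contribute, so $\varphi$ is a cocycle with coefficients in $\Row/\Fin$.
By Lemma \ref{lem:row}, it suffices to show that it is not a coboundary.

Suppose that there are $\psi_\tau\in\Row$, for $\tau\in\mu^n$, such that each $\varphi_\sigma$ agrees with $\sum_i(-1)^i\psi_{\sigma^i}$ at all but finitely many points of $E_\sigma$.
Choose $b(\tau)<\theta$ so that $\psi_\tau$ lives on $b(\tau)$, and let $\sigma$ and $\delta$ be as in (b).
For all large $m$, the point $(\eta_\delta(m),m)$ lies in $E_\sigma$, every $\psi_{\sigma^i}$ vanishes there, and $\varphi_\sigma$ takes the value $e$ there.
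This is a contradiction.
\end{proof}

\section{Forcing ladders and cocycles}
\label{sect:forcing}

In this section and the next, either $\theta$ is inaccessible, or $\theta=\omega_1$ and $\mathsf{CH}$ holds.
Fix a regular $\mu>\theta^{+\omega}$ with $\mu^\theta=\mu$.
We will force the hypotheses of Lemma \ref{lem:criterion} for all $n$ at once.
When $\theta=\omega_1$, we will at the same time add a real for each element of $\Omega=\mu$.
When $\theta$ is inaccessible, we let $\Omega=\varnothing$.

\begin{definition}
A \emph{precondition} $s$ consists of:
\begin{itemize}
\item an ordinal $\gamma^s<\theta$, a set $S^s\subseteq\gamma^s$, and ladders $\langle\eta^s_\delta\mid\delta\in S^s\rangle$;
\item a countable partial function $p^s$ from $\Omega$ to $\Fn(\omega,\omega,\omega)$;
\item a set $D^s\in[\mu]^{<\theta}$ and, for each $\zeta\in D^s$, a function $g^s_\zeta:\gamma^s\to\omega$ and a set $N^s_\zeta\subseteq S^s$;
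\item for each nonempty finite sequence $\tau$ from $D^s$, a function $\Psi^s_\tau:\theta\to\Z$ whose support is a finite subset of $N^s_\tau$.
\end{itemize}
For $u\subseteq\mu$, the precondition $s\res u$ is obtained by cutting $D^s$ down to $D^s\cap u$; the first two items are left unchanged.

An \emph{$s$-patch} is a finite partial function $t$ from $\dom p^s$ to $\Fn(\omega,\omega,\omega)$, and $s[t]$ is the result of overwriting $p^s$ with $t$.
A \emph{gauge} for $s$ is a family $\Theta$ of the same form as $\Psi^s$, except that it also has a term $\Theta_\varnothing$, with finite support in $N^s_\varnothing=S^s$.
To \emph{regauge} $s$ is to replace $\Psi^s$ by $\Psi^s+d\Theta$, where $(d\Theta)_\tau=1_{N^s_\tau}\sum_i(-1)^i\Theta_{\tau^i}$.
\end{definition}

The generic cocycles will be approximated by the families $d\Psi^s$.
Extensions are allowed to regauge, so that no trivialization of these cocycles is added along with them.

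\begin{definition}
Let $s'$ and $s$ be preconditions such that $\gamma^{s'}\geq\gamma^s$, $S^{s'}\cap\gamma^s=S^s$, $\eta^{s'}\supseteq\eta^s$, $\dom p^{s'}\supseteq\dom p^s$ and $D^{s'}\supseteq D^s$, and such that $g^{s'}_\zeta\supseteq g^s_\zeta$ and $N^{s'}_\zeta\cap\gamma^s=N^s_\zeta$ for all $\zeta\in D^s$. We then write
\begin{itemize}
\item $s'\sqsubseteq s$ if $p^{s'}\supseteq p^s$ and $\Psi^{s'}\supseteq\Psi^s$;
\item $s'\preceq s$ if $p^{s'}(\beta)=p^s(\beta)$ for all but finitely many $\beta\in\dom p^s$, and $\Psi^{s'}+d\Theta\supseteq\Psi^s$ for some gauge $\Theta$ for $s'$;
\item $s'\leq s$ if $s'\preceq s$ and $p^{s'}(\beta)\supseteq p^s(\beta)$ for all $\beta\in\dom p^s$.
\end{itemize}
Here $\Psi'\supseteq\Psi^s$ means that $\Psi'_\tau=\Psi^s_\tau$ for all $\tau$ from $D^s$.
\end{definition}

All three relations are preserved by $s\mapsto s\res u$.
They are also transitive, because a gauge for $s'$, extended by zeros to a gauge for some $s''\preceq s'$, has the same coboundary as before on tuples from $D^{s'}$.
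Unless we say otherwise, we force with $\leq$.
On the coordinate $p$, this is the pseudo-product order of \cite{FSS97}.

We define the conditions by a recursion with restricted memory.
At each stage $\zeta<\mu$ we choose a set $u_\zeta\subseteq\zeta$; a set $u$ is \emph{closed} if $u_\zeta\subseteq u$ for all $\zeta\in u$.
We require that $u_\zeta$ be closed and of size at most $\theta$.
We also choose an $\bS(u_\zeta)$-name $\dot f_\zeta$ for a function $\theta\to\omega$, where $\bS(u)$ is as follows.

\begin{definition}
For closed $u$, let $\bS(u)$ be the set of preconditions $s$ with $D^s\subseteq u$ such that for all $\zeta\in D^s$ and $\delta\in S^s\setminus N^s_\zeta$:
\begin{itemize}
\item[$(\star)$] $g^s_\zeta\circ\eta^s_\delta$ is bounded, and every $r\in\bS(u_\zeta)$ with $r\preceq s\res u_\zeta$ forces that $\dot f_\zeta\circ\eta^s_\delta$ is bounded.
\end{itemize}
Let $\bS=\bS(\mu)$.
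\end{definition}

Unions and intersections of closed sets are closed, and every set of size at most $\theta$ is contained in a closed set of size at most $\theta$.
Observe also that $(\star)$ \emph{persists}: if it holds for $s$ at $(\zeta,\delta)$, then it holds at $(\zeta,\delta)$ for any precondition $s'$ with $g^{s'}_\zeta\supseteq g^s_\zeta$ and $s'\res u_\zeta\preceq s\res u_\zeta$.

\begin{lemma}
\label{lem:basic}
Let $u\subseteq v$ be closed, and let $s\in\bS(v)$.
\begin{enumerate}
\item $s\res u\in\bS(u)$, and $\bS(v)$ is closed under patching and regauging. Any $s'\preceq s$ can be patched and regauged so that $s'\sqsubseteq s$.
\item The union of a $\sqsubseteq$-decreasing sequence in $\bS(v)$ of length less than $\theta$ is in $\bS(v)$.
\item There are $s'\sqsubseteq s$ in $\bS(v)$ with $\gamma^{s'}$ arbitrarily large, with $D^{s'}$ containing any given $\zeta\in v$, and with $\dom p^{s'}$ including any given countable subset of $\Omega$.
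\item Every $r\leq s\res u$ in $\bS(u)$ is compatible with $s$. Hence $\bS(u)$ is a complete suborder of $\bS(v)$.
\item $\bS(v)$ is $\theta^+$-cc.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from persistence.
So does (3): leave $S^s$ unchanged, let $N_\zeta=S^s$ for a new index $\zeta$, and let the new terms of $\Psi$ be zero.

For (4), regauge $r$ so that $\Psi^r\supseteq\Psi^{s\res u}$.
Define an \emph{amalgam} $s'$ of $r$ and $s$ as follows.
Let $s'\res u=r$ and $D^{s'}=D^r\cup D^s$.
For $\zeta\in D^s\setminus u$, let
\[
N^{s'}_\zeta=N^s_\zeta\cup(S^r\setminus\gamma^s),
\]
and let $g^{s'}_\zeta$ be an arbitrary extension of $g^s_\zeta$ to $\gamma^r$.
Let $\Psi^{s'}$ extend $\Psi^r\cup\Psi^s$ by zeros.
Then $s'\leq r$ and $s'\leq s$.
Every instance of $(\star)$ required of $s'$ is required of $r$ or of $s$, so $s'$ is a condition by persistence.

For (5), recall that $\theta^{<\theta}=\theta$.
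By the $\Delta$-system lemma, among any $\theta^+$ conditions there are two which have the same $\gamma$, $S$ and $\eta$, and whose remaining data agree wherever both are defined.
Their union, with $\Psi$ extended by zeros, is a common extension.
\end{proof}

If $\theta$ is inaccessible then $\leq$ and $\preceq$ coincide.
By (1) and (2), the poset $\bS(v)$ then adds no sequences of ordinals of length less than $\theta$, and so by (5) it preserves cofinalities.
For $\theta=\omega_1$, cofinalities are preserved by Lemma \ref{lem:factor} below.

It remains to choose the names.
By (5), every function $\theta\to\omega$ in an extension by $\bS$ has a name given by at most $\theta$ triples $(s,\alpha,k)$.
By (4), this is an $\bS(u)$-name for such a function, for some closed $u$ of size at most $\theta$.
There are $\mu$ sets of at most $\theta$ triples $(s,\alpha,k)$ with $s$ a precondition; list them in advance, each cofinally often.
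If the $\zeta^{\mathrm{th}}$ is an $\bS(u)$-name for a function $\theta\to\omega$, for some closed $u\subseteq\zeta$ of size at most $\theta$, let it be $\dot f_\zeta$ and let $u_\zeta=u$.
Otherwise let $\dot f_\zeta$ name the zero function, and let $u_\zeta=\varnothing$.

Now let $G\subseteq\bS$ be generic.
Taking unions gives $S$, ladders $\eta_\delta$, sets $N_\zeta$, and functions $g_\zeta:\theta\to\omega$.
Put
\[
h_\zeta=\max(f_\zeta,g_\zeta).
\]
These functions are cofinal in ${^\theta}\omega$, and $(\star)$ gives hypothesis (a) of Lemma \ref{lem:criterion}.
For $\sigma\in\mu^{n+1}$ with $n\geq1$, put
\[
\Phi_\sigma=(d\Psi^s)_\sigma
\]
for any $s\in G$ such that $D^s$ contains the entries of $\sigma$.
Since $dd=0$, this is independent of $s$, and it defines an $n$-cocycle.

\section{Bounded ladders and twisted amalgams}
\label{sect:twisting}

To verify hypothesis (b), we first show that a new ladder can be made invisible to all the indices of a given condition.

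\begin{lemma}
\label{lem:ladder}
Let $u$ be closed and $s\in\bS(u)$. There are $r\sqsubseteq s$ in $\bS(u)$ and $\delta\in S^r$ such that $\delta>\gamma^s$ and $\delta\notin N^r_\zeta$ for all $\zeta\in D^s$.
\end{lemma}

\begin{proof}
We work in $\bS(u)$.
It suffices to find $s\sqsupseteq s_0\sqsupseteq s_1\sqsupseteq\cdots$ and ordinals $\alpha_m$ with $\gamma^{s_m}<\alpha_m<\gamma^{s_{m+1}}$ such that the union $s_\infty$ satisfies:
\begin{itemize}
\item[$(\dagger)$] for each $\zeta\in D^s$, every condition $\preceq s_\infty$ forces that $\dot h_\zeta$ is bounded on $\{\alpha_m\mid m<\omega\}$.
\end{itemize}
Indeed, let $\delta=\gamma^{s_\infty}$.
Extend $s_\infty$ to a precondition $r$ of height $\delta+1$ by adding the ladder $\eta_\delta(m)=\alpha_m$, and putting $\delta\in N^r_\zeta$ exactly when $\zeta\notin D^s$.
We must check $(\star)$ at $(\zeta,\delta)$ for $\zeta\in D^s$.
The clause on $g_\zeta$ is immediate from $(\dagger)$.
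If $r'\preceq r\res u_\zeta$ in $\bS(u_\zeta)$, then $r'\leq s_\infty[t]\res u_\zeta$ for some patch $t$.
By $(\dagger)$ the condition $s_\infty[t]$ forces $\dot f_\zeta\circ\eta_\delta$ to be bounded, hence so does $r'$, by Lemma \ref{lem:basic}(4).

Suppose first that $\theta$ is inaccessible.
It remains so in the extension, and no new functions $D^s\to\omega$ appear.
Thus there are $s_0\sqsubseteq s$ and $k:D^s\to\omega$ such that $s_0$ forces that, for unboundedly many $\alpha$, we have $\dot h_\zeta(\alpha)=k(\zeta)$ for all $\zeta\in D^s$.
Let $s_{m+1}\sqsubseteq s_m$ force this of some $\alpha_m\in(\gamma^{s_m},\gamma^{s_{m+1}})$.
Then $(\dagger)$ holds.

Suppose now that $\theta=\omega_1$.
A \emph{task} for a condition $q$ is a triple $(\zeta,t,k)$, where $\zeta\in D^s$, $t$ is a $q$-patch and $k<\omega$.
Let $\cL$ be a finite set of tasks for $q$.
Say that $q$ \emph{meets $\cL$ at $\alpha$} if $q[t]\Vdash\dot h_\zeta(\alpha)=k$ for all $(\zeta,t,k)\in\cL$.
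Say that $q$ \emph{secures} $\cL$ if for all $q'\sqsubseteq q$ and $\beta<\omega_1$, some $q''\sqsubseteq q'$ meets $\cL$ at some $\alpha>\beta$.
Both properties pass to $\sqsubseteq$-extensions, and every condition secures $\varnothing$.

\begin{claim}
Suppose that $q$ secures $\cL$, that $\zeta\in D^s$, and that $t$ is a $q$-patch.
Then there are $q'\sqsubseteq q$ and a task $(\zeta,t',k)$ for $q'$ such that $q'[t']\leq q'[t]$ and $q'$ secures $\cL\cup\{(\zeta,t',k)\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not.
Each condition has only countably many patches.
By Lemma \ref{lem:basic}(2) and bookkeeping, we may therefore find $\bar q\sqsubseteq q$ and $\beta<\omega_1$ witnessing every failure at once.
That is, for no task $(\zeta,t',k)$ for $\bar q$ with $\bar q[t']\leq\bar q[t]$ does a $\sqsubseteq$-extension of $\bar q$ meet $\cL\cup\{(\zeta,t',k)\}$ above $\beta$.

Since $q$ secures $\cL$, some $r\sqsubseteq\bar q$ meets $\cL$ at some $\alpha>\beta$.
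Choose $r'\leq r[t]$ and $k$ such that $r'\Vdash\dot h_\zeta(\alpha)=k$, and regauge so that $\Psi^{r'}\supseteq\Psi^r$.
Let $t'$ be the $\bar q$-patch recording the finitely many values at which $p^{r'}$ differs from $p^{\bar q}$.
Obtain $r^*$ from $r'$ by resetting these values to those of $p^{\bar q}$.
Then
\[
r^*\sqsubseteq\bar q,\qquad r^*[t']=r',\qquad \bar q[t']\leq\bar q[t].
\]
Moreover, $r^*[t'']\leq r[t'']$ for every patch $t''$ occurring in $\cL$.
This is because the $p$-coordinates of these two conditions agree on $\dom p^{\bar q}$, and elsewhere are those of $r'$ and $r$, respectively.
Thus $r^*$ meets $\cL\cup\{(\zeta,t',k)\}$ at $\alpha$, a contradiction.
\end{proof}

Using the claim, construct the conditions $s_m$, the ordinals $\alpha_m$, and increasing finite sets $\cL_m$ such that $s_m$ secures $\cL_m$ and $s_{m+1}$ meets $\cL_m$ at $\alpha_m$.
By bookkeeping, arrange that for each $\zeta\in D^s$ and each $s_\infty$-patch $t$, some $\cL_m$ contains a task $(\zeta,t',k)$ with $s_\infty[t']\leq s_\infty[t]$.
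Then $s_\infty[t']$ forces that $\dot h_\zeta(\alpha_m)=k$ for all large $m$.

To see $(\dagger)$, let $q\preceq s_\infty$ and $\zeta\in D^s$.
Let $t$ be an $s_\infty$-patch with $p^{s_\infty[t]}\subseteq p^q$, and let $t'$ be as above.
Patching $q$ so that it agrees with $s_\infty[t']$ on $\dom p^{s_\infty}$ gives a common extension of $q$ and $s_\infty[t']$.
This extension forces that $\dot h_\zeta$ is bounded on $\{\alpha_m\mid m<\omega\}$.
The same reasoning applies to every extension of $q$, so $q$ itself forces this.
\end{proof}

\begin{lemma}
\label{lem:twist}
For every $n\geq1$, the poset $\bS$ forces hypothesis \textup{(b)} of Lemma \ref{lem:criterion}.
\end{lemma}

\begin{proof}
Let $s_0\in\bS$, and let $\dot b$ name a function $\mu^n\to\theta$.
For each $\tau\in\mu^n$, choose a closed set $u(\tau)$ of size at most $\theta$ which contains $D^{s_0}$ and the entries of $\tau$, and for which $\bS(u(\tau))$ contains a maximal antichain deciding $\dot b(\tau)$.
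Kuratowski's free set theorem \cite[\S46]{EHMR84} states that a map from the $n$-element subsets of a set of size at least $\theta^{+(n+1)}$ to its subsets of size at most $\theta$ has a free set of size $n+1$.
Thus there is an increasing $\sigma=(\xi_0,\dots,\xi_n)$ such that, writing $v_i=u(\sigma^i)$, we have
\[
\xi_j\in v_i\quad\text{if and only if}\quad j\neq i.
\]
Let $v=\bigcup_{i\leq n}v_i$ and $u=\bigcap_{i\leq n}v_i$.
Choose $s\leq s_0$ in $\bS(v)$ such that $\xi_0,\dots,\xi_n\in D^s$ and each $s\res v_i$ forces $\dot b(\sigma^i)<\gamma^s$.
We will find a condition which extends every $s\res v_i$, but which disagrees with $s$ about $\Phi_\sigma$.

Apply Lemma \ref{lem:ladder} to $s\res u$ to obtain $r\in\bS(u)$ and $\delta$.
Let $W=D^s\setminus u$.
Let $s'$ be an amalgam of $r$ and $s$, as in Lemma \ref{lem:basic}(4), such that $g^{s'}_\zeta(\eta_\delta(m))=m$ for all $\zeta\in W$ and all large $m$.
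Note that
\begin{equation}
\label{eq:W}
\text{for }\zeta\in D^s,\text{ we have }\delta\in N^{s'}_\zeta\text{ if and only if }\zeta\in W.
\end{equation}

For $\zeta\in W$, let $\pi(\zeta)$ be the least $i$ with $\zeta\notin v_i$; thus $\pi(\xi_i)=i$.
Define $\epsilon:W^{n+1}\to\Z$ by letting $\epsilon(\zeta_0,\dots,\zeta_n)$ be the sign of the map $i\mapsto\pi(\zeta_i)$ if this map is a permutation, and $0$ otherwise.
This is a cocycle, since $d\epsilon$ is pulled back from an alternating function of $n+2$ variables on a set of size $n+1$.
The augmented complex of $\Z$-valued functions on the tuples from a nonempty set is exact, so $\epsilon=d\ell$ for some $\ell:W^n\to\Z$.
On the nonempty set $W\cap v_i$, the map $\pi$ omits the value $i$, so that $\epsilon$ vanishes there.
Hence the restriction of $\ell$ to $(W\cap v_i)^n$ equals $d\ell_i$ for some $\ell_i:(W\cap v_i)^{n-1}\to\Z$.

Obtain $s^*$ from $s'$ by adding $\ell(\tau)1_{\{\delta\}}$ to $\Psi^{s'}_\tau$ for each $\tau\in W^n$.
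We claim that
\begin{equation}
\label{eq:faces}
s^*\res v_i\leq s\res v_i\quad\text{for all }i\leq n.
\end{equation}
Let $\Theta$ be the gauge for $s^*\res v_i$ with $\Theta_\tau=-\ell_i(\tau)1_{\{\delta\}}$ for $\tau\in(W\cap v_i)^{n-1}$, and with all other terms zero.
Let $\tau$ be a tuple from $D^s\cap v_i$.
By \eqref{eq:W}, the term $(d\Theta)_\tau$ is $-\ell(\tau)1_{\{\delta\}}$ if $\tau\in W^n$, and is zero otherwise.
Thus $\Theta$ witnesses \eqref{eq:faces}.

Next, $s^*$ is a condition.
For $\zeta\in D^r$, clause $(\star)$ holds because $s^*\res u=r$.
If $\zeta\in W$, then $\zeta\in v_i$ for some $i$, so $u_\zeta\subseteq v_i$.
As $S^{s^*}\setminus N^{s^*}_\zeta=S^s\setminus N^s_\zeta$, clause $(\star)$ holds by \eqref{eq:faces} and persistence.

By \eqref{eq:faces}, the condition $s^*$ extends $s_0$ and forces $\dot b(\sigma^i)<\delta$ for all $i$.
It forces $\dot h_{\xi_i}(\eta_\delta(m))\geq m$ for all $i$ and all large $m$.
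Finally, each $\Psi^{s'}_{\sigma^i}=\Psi^s_{\sigma^i}$ vanishes at $\delta$, so $s^*$ forces that
\[
\Phi_\sigma(\delta)=(d\ell)(\sigma)=\epsilon(\sigma)=1.\qedhere
\]
\end{proof}

Lemmas \ref{lem:criterion} and \ref{lem:twist} already give the following.

\begin{theorem}
\label{thm:inaccessible}
If $\theta$ is inaccessible, then there is a cofinality-preserving poset which adds no sequences of ordinals of length less than $\theta$, and which forces $\Lim^n\A_\theta[H]\neq0$ for all $n>1$ and all $H\neq0$.\qed
\end{theorem}

\section{Theorem A}
\label{sect:thmA}

Assume now that $\theta=\omega_1$.
We factor $\bS$ into a countably closed part, which adds the ladders and the cocycles, and a ccc part, which adds the reals.
The latter is a relative of the coherent Suslin forests of \cite{Esk15} and of the guided products of \cite{KS18}.

Let $\bS^*=(\bS,\preceq)$.
By Lemma \ref{lem:basic}, it is countably closed and $\aleph_2$-cc, and the identity map is a projection from $\bS$ to $\bS^*$.
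Let $G\subseteq\bS$ be generic, and let $G^*$ be its upward closure under $\preceq$.
Then $G^*$ is $\bS^*$-generic, and $G$ is generic over $V[G^*]$ for $(G^*,\leq)$.
In $V[G^*]$, let
\[
\bP=\{p^s\mid s\in G^*\},
\]
ordered as in Lemma \ref{lem:generic}.

\begin{lemma}
\label{lem:factor}
In $V[G^*]$, the poset $\bP$ is ccc and satisfies \textup{(i)} and \textup{(ii)} of Lemma \ref{lem:generic}. Moreover, $V[G]$ is a $\bP$-generic extension of $V[G^*]$.
\end{lemma}

\begin{proof}
Every countable subset of $\Omega$ is contained in $\dom p^s$ for some $s\in G^*$.
A countable partial function $q$ from $\Omega$ to $\Fn(\omega,\omega,\omega)$ lies in $\bP$ exactly when it agrees with such a $p^s$ at all but finitely many points of $\dom q$.
This gives (i) and (ii).

The surjection $s\mapsto p^s$ from $(G^*,\leq)$ to $\bP$ preserves the order.
It also preserves incompatibility: if $p^s$ and $p^{s'}$ are compatible, then a common $\preceq$-extension of $s$ and $s'$ in $G^*$ can be patched to a common $\leq$-extension, which is still in $G^*$.
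The two posets are therefore forcing equivalent.

For the chain condition, we force with $\bS^*$, in which patching and regauging produce equivalent conditions.
Let $s$ force that $\dot{\mathcal{A}}$ is a maximal antichain of $\dot\bP$.
Let $s'\sqsubseteq s$, and let $t$ be an $s'$-patch.
Since $s'$ forces $p^{s'[t]}\in\dot\bP$, there are $s''\preceq s'$ and $a$ such that $s''\Vdash a\in\dot{\mathcal{A}}$, $\dom a\subseteq\dom p^{s''}$, and $a$ is coordinatewise compatible with $p^{s'[t]}$.
The function $p^{s''}$ differs only finitely often from each of $a$ and $p^{s'}$.
We may thus patch and regauge so that $s''\sqsubseteq s'$ and $p^{s''}$ equals $a$ on $\dom a\setminus\dom p^{s'}$.
Then $a$ is coordinatewise compatible with $p^{s''[t]}$.

Repeating this $\omega$ times with bookkeeping, we obtain $s_\infty\sqsubseteq s$ and a countable set $\mathcal{A}_0$ such that $s_\infty\Vdash\mathcal{A}_0\subseteq\dot{\mathcal{A}}$, the members of $\mathcal{A}_0$ have domains inside $\dom p^{s_\infty}$, and every $p^{s_\infty[t]}$ is coordinatewise compatible with one of them.
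The condition $s_\infty$ forces that the restriction to $\dom p^{s_\infty}$ of any $q\in\dot\bP$ is contained in some $p^{s_\infty[t]}$.
By (ii), it forces that every $q$ is compatible with a member of $\mathcal{A}_0$, and so that $\dot{\mathcal{A}}=\mathcal{A}_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:factor}, cofinalities are preserved in $V[G]$.
By Lemmas \ref{lem:criterion} and \ref{lem:twist}, we have there $\Lim^n\A_{\aleph_1}[H]\neq0$ for all $n>1$ and $H\neq0$.
The same then holds at all greater widths.

As $\bS^*$ is countably closed, $\mathsf{CH}$ holds in $V[G^*]$.
Lemma \ref{lem:generic} therefore applies to $\bP$ over $V[G^*]$, with $\kappa=\lambda=\aleph_0$ and $\nu=\rho=\aleph_1$.
By Proposition \ref{prop:vanishing}, in $V[G]$ every class in $\Lim^n\A[H]$ lives on a finite set.
Hence $\Lim^n\A[H]=0$ for all $n>0$ and all $H$.
Finally, $\Lim^1\A_\lambda[H]=0$ for all $\lambda$ by Corollary \ref{cor:one}.
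\end{proof}

\section{Theorem C}
\label{sect:thmC}

Reflective families will take care of the regular widths.
In degree two, the singular widths take care of themselves.

\begin{proposition}
\label{prop:singular}
Let $\lambda$ be singular. If $\Lim^1\A_{\lambda'}[H]=\Lim^2\A_{\lambda'}[H]=0$ for all $\lambda'<\lambda$ and all $H$, then the same holds for $\lambda'=\lambda$.
\end{proposition}

\begin{proof}
Degree one is covered by Corollary \ref{cor:one}.
Fix $H$, let $\nu=\mathrm{cf}(\lambda)$, and let $\pi:\lambda\to\nu$ be a surjection whose fibers $X_i$ have size less than $\lambda$.
Let $\Row_i$ and $\Fin_i$ consist of the elements of $\Row$ and $\Fin$ living on $X_i$.
Put $M=\bigoplus_i\Row_i$ and $\Gamma_i=\Row_i/\Fin_i$, so that $M/\Fin=\bigoplus_i\Gamma_i$.

We first show that $\HH^2(\cI_\lambda;M)=0$.
Let $\cJ$ be the ideal generated by the sets $I(x\circ\pi)$, for $x\in{^\nu}\omega$.
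Its \v{C}ech complex with coefficients in $M$ is a direct summand of that of $\A_\nu[\bigoplus_\lambda H]$, so $\HH^1(\cJ;M)=\HH^2(\cJ;M)=0$.
An element of $\HH^0(\cJ;M)$ is a function on $\lambda\times\omega$ whose restriction to each $I(x\circ\pi)$ lies in $M$.
Such a function has finite support in each row.
It is nonzero over only finitely many $X_i$, for otherwise one of these restrictions would be nonzero over infinitely many.
Thus $\HH^0(\cJ;M)=M$, and so $\Ext^k(R/J,M)=0$ for $k\leq3$, where $R=R(\lambda\times\omega)$.
The quotient of $R$ by the ring ideal of $\cI_\lambda$ is annihilated by $J$.
By Lemma \ref{lem:ext}, its third $\Ext$ group, which is $\HH^2(\cI_\lambda;M)$, vanishes.

Next, $\HH^1(\cI_\lambda;\prod_i\Gamma_i)\cong\prod_i\Lim^2\A_{|X_i|}[H]=0$ by Lemma \ref{lem:row}.
Both of the connecting maps
\[
\textstyle\HH^0\big(\cI_\lambda;\prod_i\Gamma_i/\bigoplus_i\Gamma_i\big)\longrightarrow\HH^1\big(\cI_\lambda;\bigoplus_i\Gamma_i\big)\longrightarrow\Lim^2\A_\lambda[H]
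\]
are therefore surjective, and they are $R$-linear.
Each element of $\prod_i\Gamma_i$ lives on a set of size at most $\nu$.
By Lemma \ref{lem:merge}, so does each class in $\Lim^2\A_\lambda[H]$.
Since $\nu<\lambda$, each such class is zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\theta$ be the least inaccessible cardinal, or the class of ordinals if there is none.
Let $\kappa_0=\aleph_0$ and $\kappa_i=\aleph_{\omega\cdot i+1}$ for $0<i<\theta$.
Every infinite regular cardinal below $\theta$ is then of the form $\kappa_i^{+m}$ with $m<\omega$.

Iterate the posets $\bQ_i=\Fn(\kappa_i^{+\omega},\omega,\kappa_i)$ for $i<\theta$, taking inverse limits at limit stages below $\theta$ and the direct limit at $\theta$.
The usual analysis of reverse Easton iterations over a model of the generalized continuum hypothesis applies (see \cite{Cum10}).
The first $i$ stages have a dense subset of size at most $\kappa_i$ and force $\kappa_i^{<\kappa_i}=\kappa_i$, and the remaining stages add no sequences of ordinals of length less than $\kappa_i$.
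Cofinalities are preserved, as is the inaccessibility of $\theta$ or, in the class case, $\mathsf{ZFC}$.

Let $\lambda=\kappa_i^{+m}$.
Identifying $\kappa_i^{+\omega}$ with $\kappa_i^{+\omega}\times\lambda$, we may view $\bQ_i$ as the poset of all partial functions of size less than $\kappa_i$ from $\kappa_i^{+\omega}$ to $\Fn(\lambda,\omega,\kappa_i)$.
By Lemma \ref{lem:generic}, with $\kappa=\nu=\kappa_i$ and $\rho=\lambda$, it adds a $\kappa_i$-reflective family in ${^\lambda}\omega$.
Reflectivity concerns only objects of size less than $\kappa_i^{+\omega}$, so it survives the later stages.
By Proposition \ref{prop:vanishing}, in the final model every class in $\Lim^n\A_\lambda[H]$ lives on a set of size less than $\kappa_i\leq\lambda$.
Together with Proposition \ref{prop:singular}, this shows by induction on $\lambda<\theta$ that $\Lim^1\A_\lambda[H]=\Lim^2\A_\lambda[H]=0$ for all $H$.
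This proves (1).

For (2), force further with the poset of Theorem \ref{thm:inaccessible}.
If $\lambda<\theta$, then any cocycle of $\A_\lambda[H]$ in the new model takes its values in a subgroup of $H$ of size less than $\theta$.
Up to isomorphism, this subgroup and the cocycle lie in the previous model.
The vanishing below $\theta$ is therefore preserved.
\end{proof}

\section{Conclusion}

Theorems A and C close both of the routes proposed in \cite{BC25} to the vanishing of all the groups $\Lim^n\A_\lambda$.
They show that this vanishing does not follow from its countable instance and, in degree two, not from its instance at any accessible width.
Theorem C obtains it directly in degrees one and two; we have made no claim about its consistency in the remaining degrees, as Proposition \ref{prop:singular} is special to degree two.

If the families $\Psi^s$ and their gauges are restricted to suitable lengths, our forcing adds classes in any prescribed set of degrees above one.
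We have not shown that it adds no others.

\begin{question}
Which subsets of $\{2,3,\dots\}$ can equal $\{n>0\mid\Lim^n\A_{\aleph_1}\neq0\}$ in a model in which all the higher limits of $\A$ vanish?
\end{question}

The proof of Lemma \ref{lem:ladder} depends either on there being only countably many tasks or on the inaccessibility of $\theta$, and so it says nothing about the next width.

\begin{question}
Is it consistent that $\Lim^n\A_{\aleph_1}[H]=0$ for all $n>0$ and all $H$, while $\Lim^2\A_{\aleph_2}\neq0$?
\end{question}

\end{document}
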